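\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\tV{{\widetilde{V}}}
\newcommand\tH{{\widetilde{H}}}
\newcommand\tA{{\widetilde{A}}}
\newcommand\eps{{\varepsilon}}
\newcommand\one{{\mathbf{1}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Anderson localization in one dimension\\ for impurities with power-law tails}
\author{Claude}
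\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We prove Anderson localization, at every disorder and on the whole spectrum, for
    Schr\"odinger operators on $\Z$ whose potential is a sum of impurities with summable
    power-law tails and bounded iid amplitudes. The law of the amplitudes may be singular,
    for example Bernoulli. This extends the theorem of Carmona, Klein and Martinelli~(1987)
    to potentials with polynomially decaying dependence.

    The main step is to show that the Lyapunov exponent can vanish only at the two edges of
    the free band and at energies where a single impurity is reflectionless. To obtain
    independent transfer matrices, we resample the amplitudes in short windows while keeping
    their first multipole moments almost fixed.
\end{abstract}

\section{Introduction}

Let $(\omega_j)_{j \in \Z}$ be bounded, nonconstant, independent and identically distributed
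real random variables, and let $u \colon \Z \to \R$ be summable.
Consider the operator on $\ell^2(\Z)$ given by
\begin{equation}
    \label{eq:H}
    (H \psi)(k) = \psi(k+1) + \psi(k-1) + V(k) \psi(k),
    \qquad
    V(k) = \sum_{j \in \Z} \omega_j u(k-j) .
\end{equation}
It describes a particle in a chain which carries, at each site $j$, an impurity with profile $u$
and amplitude $\omega_j$. One says that $H$ exhibits \emph{Anderson localization} if, almost
surely, it has an orthonormal basis of exponentially decaying eigenfunctions.

In one dimension localization is expected however weak the disorder is.
When $u$ is supported on one site, it was proved by Kunz and Souillard~\cite{KS80} for
amplitudes with a bounded density, and by Carmona, Klein and Martinelli~\cite{CKM87} with no
regularity assumption. Singular amplitudes with a dependence of finite range are treated by
Damanik, Sims and Stolz~\cite{DSS02} in the continuum and by Damanik, Gorodetski and
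Kleptsyn~\cite{DGK25} on the lattice. The results for singular laws rest on Furstenberg's
theory~\cite{F63} of products of independent matrices.

This leaves out profiles of long range, such as
\begin{equation}
    \label{eq:examples}
    u(k) = \lambda (1 + |k|)^{-s}
    \qquad \text{and} \qquad
    u(k) = \lambda (1 + k^2)^{-s/2},
    \qquad s > 1, \quad \lambda \neq 0 .
\end{equation}
Here every transfer matrix depends on all the amplitudes, and this dependence decays only
polynomially. If the amplitudes are Bernoulli, spectral averaging is unavailable too.
To our knowledge, localization at arbitrary disorder has been open in this case for every $s$.

We prove it for a class of profiles with power-law tails (see Theorem~\ref{thm:main}).
For the examples above the result reads:

\begin{thm}
    \label{thm:examples}
    Suppose that $u$ agrees with one of the profiles~\eqref{eq:examples} outside a finite set.
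    Then, for every bounded nondegenerate law of the amplitudes,
    \begin{enumerate}[label=(\alph*)]
        \item the Lyapunov exponent $L(E)$ is positive outside a countable set of energies with
            at most two accumulation points;
        \item almost surely $H$ has pure point spectrum, and each eigenfunction decays
            exponentially at the rate $L(E) > 0$, where $E$ is its eigenvalue.
    \end{enumerate}
\end{thm}

The proof has three ingredients:
\begin{itemize}
    \item A Wegner estimate produced by the tails of distant impurities. It gives localization
        wherever $L > 0$. It also shows that if $L(E) = 0$, then with probability at least $1/2$
        all transfer matrices in an interval of length $n$ are bounded by a fixed power $n^K$.
    \item A reduction to independent matrices. Changing one amplitude perturbs the potential at
        distance $n$ by about $n^{-s}$, which is too much compared with $n^{-K}$. We therefore
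        resample a whole window of amplitudes, conditionally on the approximate values of their
        first $m$ moments. The perturbation then decays like $n^{-s-m}$, and $m$ is ours to
        choose. An entropy bound shows that the next moment remains random.
    \item A proof that this remaining randomness rules out polynomial growth. It uses two
        barriers, made from a periodic configuration for which $E$ is not in the spectrum,
        and a count of eigenvalues which controls the potential beyond the barriers.
\end{itemize}

\begin{rmk}
    The closest earlier results on profiles of infinite range are the following.
    \begin{itemize}
        \item Kotani and Simon~\cite{KS87} and Kirsch, Stollmann and Stolz~\cite{KSS98} treat
            continuum models in which the law of the amplitudes is regular.
        \item Bourgain~\cite{B04} treats Bernoulli amplitudes and an exponentially decaying
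            profile near the edge of the spectrum. Chulaevsky~\cite{C16} shows that long-range
            tails smooth the distribution of eigenvalues for singular amplitudes, and applies
            this to localization in perturbative regimes. The idea behind our first ingredient
            is theirs.
        \item Avila, Damanik and Zhang~\cite{ADZ23} prove that $L > 0$ outside a discrete set for
            nonconstant H\"older functions on subshifts of finite type with a fixed point.
            In~\cite{ADZ24} they prove localization when the function is small or locally
            constant. For~\eqref{eq:H} with Bernoulli amplitudes, H\"older continuity means that
            $u$ decays exponentially.
    \end{itemize}
\end{rmk}

\begin{rmk}
    We use several known devices. Sperner's lemma enters Wegner estimates in Bourgain and
    Kenig~\cite{BK05}, and is applied to general laws in~\cite{AGKW09}.
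    The action of $SL_2(\R)$ on $L^2(\R^2)$ is used as in~\cite{F63,SVW98}.
    Freezing part of the variables to make blocks independent, after an approximation by
    conditional expectations, is a technique from strong invariance
    principles~\cite{BLW14,CDKM23}.
    Exceptional energies are described through the reflection coefficient in~\cite{DSS02}.
    The last step of Section~\ref{sec:loc} is the usual argument with two boxes,
    see for instance~\cite{JZ19}.
\end{rmk}

Section~\ref{sec:model} contains the assumptions, the general theorem and the Wegner estimates.
Positivity of the Lyapunov exponent is proved in Section~\ref{sec:pos}, and localization in
Section~\ref{sec:loc}. The standard facts about ergodic Schr\"odinger operators that we use
can be found in~\cite{CL90}.

Intervals of sites are intervals in $\Z$. The letters $c$ and $C$ denote positive constants
whose values may change from line to line.

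\section{Impurities with power-law tails}
\label{sec:model}

\subsection{Notation and result}

\subsubsection{The model}

We say that $u \colon \Z \to \R$ has \emph{power-law tails} if there are $s > 1$, $k_0 > 0$,
nonzero reals $c_\pm$ and holomorphic functions $u_\pm$ on $\{\re \zeta > k_0\}$, real on the
real axis, such that:
\begin{itemize}
    \item $u(\pm k) = u_\pm(k)$ for all integers $k > k_0$,
    \item $\zeta^s u_\pm(\zeta) \to c_\pm$ as $|\zeta| \to \infty$ in this half-plane.
\end{itemize}
Nothing is assumed about $u(k)$ for $|k| \leq k_0$. We use $u_\pm$ to extend $u$ to real $x$ with
$|x| > k_0$. By Cauchy's formula, for every $q \geq 0$,
\begin{equation}
    \label{eq:tail}
    |x|^{s+q} u^{(q)}(x) \text{ has finite nonzero limits as } x \to +\infty
    \text{ and as } x \to -\infty .
\end{equation}

Let $\nu$ be the law of $\omega_0$. We assume that its support is bounded and contains $0$ and $1$.
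Every bounded nondegenerate law is brought to this form by an affine change of the amplitudes,
which multiplies $u$ by a constant and shifts the energy.

\subsubsection{Determinants and transfer matrices}

For an interval $J = [a,b]$, let $H_J$ be the restriction of $H$ to $J$. Set
$G_J = (H_J - z)^{-1}$ and $P_J(z) = \det(z - H_J)$, with $P_\emptyset = 1$. By Cramer's rule,
\begin{equation}
    \label{eq:cramer}
    |G_J(x,y)| = \frac{|P_{[a,x)}(z)| \, |P_{(y,b]}(z)|}{|P_J(z)|},
    \qquad a \leq x \leq y \leq b .
\end{equation}
If $H\psi = z\psi$ on $J$ and $z \notin \sigma(H_J)$, then
\begin{equation}
    \label{eq:poisson}
    \psi(x) = - G_J(x,a) \psi(a-1) - G_J(x,b) \psi(b+1), \qquad x \in J .
\end{equation}
The transfer matrix $A_J(z)$ sends $(\psi(a), \psi(a-1))$ to $(\psi(b+1), \psi(b))$.
It has determinant one, and each of its entries is $0$ or $\pm P_{J'}(z)$ with $J' \subset J$.

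Let $\cN$ be the integrated density of states. The expected number of eigenvalues of $H_J$ in
$(-\infty, E]$ differs from $|J| \cN(E)$ by at most $2$. The Lyapunov exponent satisfies the
Thouless formula
\[
    L(z) = \lim_{n \to \infty} \frac1n \E \log \|A_{[1,n]}(z)\| = \int \log |z - x| \, d\cN(x) .
\]
For $z \notin \R$ it is also the limit of $n^{-1} \E \log |P_{[1,n]}(z)|$.

\subsubsection{Main result}

Let $E = 2 \cos \kappa$ with $0 < \kappa < \pi$. The equation with a single impurity,
\begin{equation}
    \label{eq:single}
    \psi(k+1) + \psi(k-1) + u(k) \psi(k) = E \psi(k),
\end{equation}
has a unique solution equal to $e^{i \kappa k} + o(1)$ as $k \to +\infty$. As $k \to -\infty$,
this solution equals $a e^{i \kappa k} + b e^{-i \kappa k} + o(1)$, where $|a|^2 - |b|^2 = 1$.
Let $\cR \subset (-2,2)$ be the set of \emph{reflectionless} energies, those with $b = 0$.

\begin{thm}
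    \label{thm:main}
    Suppose that $u$ has power-law tails and that $\nu$ is as above. Then:
    \begin{enumerate}[label=(\alph*)]
        \item $L(E) > 0$ for all real $E \notin \cR \cup \{-2,2\}$, and $\cR$ has no accumulation
            point in $(-2,2)$.
        \item Almost surely, $H$ has pure point spectrum, and every eigenfunction $\psi$, with
            eigenvalue $E$, satisfies
            \[
                \lim_{|k| \to \infty} \frac{1}{|k|} \log \bigl( |\psi(k)| + |\psi(k+1)| \bigr)
                = - L(E) < 0 .
            \]
    \end{enumerate}
\end{thm}

The profiles~\eqref{eq:examples} have power-law tails, so Theorem~\ref{thm:examples} follows.

\begin{rmk}
    Analyticity of the tails is needed only to show that $\cR$ is discrete. Everything else
    uses just~\eqref{eq:tail}. Our proof does not cover oscillating tails or $s \leq 1$, and we
    do not know whether $L$ can actually vanish at a point of $\cR \cup \{-2,2\}$.
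\end{rmk}

\subsection{Wegner estimates}

Let $\theta = 1/(2s+2)$.

\begin{lemma}
    \label{lem:wegner}
    For all $n \geq 1$, $\eps > 0$, $E \in \R$ and disjoint intervals $J, J' \subset [-n,n]$,
    \begin{align}
        \label{eq:W1}
        \PP \bigl( \dist(E, \sigma(H_J)) \leq \eps \bigm| \omega_j, \, |j| \leq n \bigr)
        & \leq C n^2 \eps^\theta , \\
        \label{eq:W2}
        \PP \bigl( \dist(\sigma(H_J), \sigma(H_{J'})) \leq \eps \bigr)
        & \leq C n^2 \eps^\theta .
    \end{align}
\end{lemma}

\begin{proof}
    Assume that $c_+ > 0$; otherwise all the monotonicities below are reversed.
    Let $J$ lie to the left of $J'$. By~\eqref{eq:tail}, there is $C_0$ such that for
    $r \geq C_0 n$, $j \in [-2r,-r]$ and $-n \leq k < k' \leq n$,
    \[
        u(k'-j) \geq c r^{-s}
        \qquad \text{and} \qquad
        u(k-j) - u(k'-j) \geq c r^{-s-1} .
    \]
    Number the eigenvalues of $H_J$ and $H_{J'}$ in increasing order, as $\lambda_i$ and
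    $\lambda'_{i'}$. By the min-max principle, raising one such $\omega_j$ by at least $1/2$
    raises each $\lambda_i$, and each $\lambda_i - \lambda'_{i'}$, by at least $c r^{-s-1}/2$.
    Take $r = \lfloor c' \eps^{-1/(s+1)} \rfloor$, with $c'$ so small that this exceeds $2\eps$.
    We may assume that $r \geq C_0 n$, since otherwise the lemma is trivial for large $C$.

    Write $\nu = p (\nu_0 + \nu_1)/2 + (1-p) \nu_2$, where $p > 0$ and the probability measures
    $\nu_0$ and $\nu_1$ are carried by $(-\infty, 1/4]$ and $[3/4, \infty)$. Thus, with
    probability $p$, an amplitude is selected by a fair coin from two values at least $1/2$
    apart. Outside an event of probability $C/r$, there are at least $pr/2$ such coins in
    $[-2r,-r]$. Condition on everything except their outcomes. Each of the events
    $\{|\lambda_i - E| \leq \eps\}$ and $\{|\lambda_i - \lambda'_{i'}| \leq \eps\}$ is then an
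    antichain. By Sperner's lemma its probability is at most $C r^{-1/2} \leq C \eps^\theta$.
    It remains to sum over $i$ and $i'$.
\end{proof}

Let $\alpha = \theta/3$. In the next lemma $E$ ranges over a fixed bounded interval.

\begin{lemma}
    \label{lem:det}
    Let $z = E + i \eta$ with $0 < \eta \leq 1$, and let $x \in J = [a,b]$. Then
    \begin{equation}
        \label{eq:split}
        |P_J(z)| \geq \eta,
        \qquad
        \eta \leq \frac{|P_J(z)|}{|P_{[a,x)}(z)| \, |P_{(x,b]}(z)|} \leq \frac{C}{\eta},
    \end{equation}
    and
    \begin{equation}
        \label{eq:mean}
        \bigl| \E \log |P_J(z)| - |J| L(E) \bigr| \leq C |J| \eta^\alpha + C \log (2/\eta) .
    \end{equation}
\end{lemma}

\begin{proof}
    The lower bounds in~\eqref{eq:split} follow from~\eqref{eq:cramer} and $\|G_J\| \leq 1/\eta$.
    For the upper bound use the identity
    $1/G_J(x,x) = V(x) - z - G_{[a,x)}(x-1,x-1) - G_{(x,b]}(x+1,x+1)$,
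    in which terms with an empty interval are omitted.

    Apply~\eqref{eq:split} repeatedly to cut a long interval into translates of $J$ separated by
    single sites. Taking expectations and passing to the limit, we get
    \[
        \bigl| \E \log |P_J(z)| - (|J|+1) L(z) \bigr| \leq C \log(2/\eta) .
    \]
    By~\eqref{eq:W1}, $\cN(E+\eps) - \cN(E-\eps) \leq C n^2 \eps^\theta + 4/n$ for every $n$.
    Choosing $n = \lceil \eps^{-\alpha} \rceil$ shows that $\cN$ is $\alpha$-H\"older. Hence
    \[
        0 \leq L(z) - L(E) = \frac12 \int \log \Bigl( 1 + \frac{\eta^2}{(x-E)^2} \Bigr) \, d\cN(x)
        \leq C \eta^\alpha ,
    \]
    and~\eqref{eq:mean} follows.
\end{proof}

\section{Positivity of the Lyapunov exponent}
\label{sec:pos}

For a periodic sequence $\omega^* \in \{0,1\}^\Z$, let $V^*$ and $H^*$ be the potential and the
operator given by~\eqref{eq:H}. Part~(a) of Theorem~\ref{thm:main} is the combination of the
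following two results.

\begin{prop}
    \label{prop:pos}
    If $E \in \R \setminus \sigma(H^*)$ for some periodic $\omega^* \in \{0,1\}^\Z$,
    then $L(E) > 0$.
\end{prop}

\begin{prop}
    \label{prop:gap}
    For every real $E \notin \cR \cup \{-2,2\}$ there is a periodic $\omega^* \in \{0,1\}^\Z$ with
    $E \notin \sigma(H^*)$. The set $\cR$ has no accumulation point in $(-2,2)$.
\end{prop}

Sections~\ref{sec:poly}--\ref{sec:proofpos} prove Proposition~\ref{prop:pos}. There $E$ and
$\omega^*$ are fixed, and constants may depend on them.

\subsection{Polynomial growth}
\label{sec:poly}

We first show that a zero exponent forces polynomial bounds. Then we give a criterion which
excludes such bounds for independent matrices.

\begin{lemma}
    \label{lem:poly}
    If $L(E) = 0$, then there is $K \geq 1$ such that for all $n \geq 2$,
    \[
        \PP \bigl( \|A_J(E)\| \leq n^K \text{ for all intervals } J \subset [1,n] \bigr) \geq 1/2 .
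    \]
\end{lemma}

\begin{proof}
    Let $z = E + i\eta$ with $\eta = n^{-1/\alpha}$. Cutting $[1,n]$ at the neighbours of $J$ and
    using~\eqref{eq:split}, we get
    $|P_J(E)| \leq |P_J(z)| \leq \eta^{-4} |P_{[1,n]}(z)|$.
    The random variable $\max_J \log |P_J(E)|$ is nonnegative, because $J$ may be empty.
    By~\eqref{eq:mean}, its expectation is at most $C \log n$. Now use Markov's inequality.
\end{proof}

\begin{lemma}
    \label{lem:escape}
    Let $B_1, \ldots, B_N$ be independent random matrices in $SL_2(\R)$. Let
    $\beta_i = \PP ( |\tr B_i^{-1} B_i'| \geq 3 )$, where $B_i'$ is an independent copy of $B_i$.
    Then, with an absolute constant $c > 0$, for all $R \geq 2$,
    \[
        \PP \Bigl( \max_{i \leq N} \|B_i \cdots B_1\| \leq R \Bigr)
        \leq 2R \exp \Bigl( - \frac{c}{(\log R)^2} \sum_{i \leq N} \beta_i \Bigr) .
    \]
\end{lemma}

\begin{proof}
    Let $\Omega = \{x \in \R^2 : 1/R \leq |x| \leq 2R\}$ and $t = \lceil \log_2 (8R^2) \rceil$.
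    Suppose that $h \in SL_2(\R)$ and $|\tr h| \geq 3$. Then $|\tr h^t| \geq 2^t$ and
    $x + h^{2t} x = (\tr h^t) \, h^t x$. So the points $x$, $h^t x$ and $h^{2t} x$ cannot all lie
    in $\Omega$. If $f \in L^2(\R^2)$ vanishes outside $\Omega$, it follows that
    $|f(x)| \leq \sum_{j < 2t} |f(h^j x) - f(h^{j+1} x)|$.
    Since $h$ preserves area, $\|f\|_2 \leq 2t \|f - f \circ h\|_2$. Therefore
    \begin{equation}
        \label{eq:contract}
        \| \E f \circ B_i^{-1} \|_2^2
        = \|f\|_2^2 - \frac12 \E \| f - f \circ B_i^{-1} B_i' \|_2^2
        \leq \Bigl( 1 - \frac{\beta_i}{8 t^2} \Bigr) \|f\|_2^2 .
    \end{equation}
    Let $f_0$ be the indicator of $\{1 \leq |x| \leq 2\}$ and
    $f_i = \one_\Omega \E f_{i-1} \circ B_i^{-1}$. By independence and a change of variables,
    \[
        \int f_N = \E \int f_0(x) \prod_{i \leq N} \one_\Omega(B_i \cdots B_1 x) \, dx
        \geq 3\pi \PP \Bigl( \max_{i \leq N} \|B_i \cdots B_1\| \leq R \Bigr) .
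    \]
    Also $\int f_N \leq 2R \sqrt{\pi} \, \|f_N\|_2$, and $\|f_N\|_2$ is bounded by
    iterating~\eqref{eq:contract}.
\end{proof}

\subsection{Reduction to independent blocks}
\label{sec:blocks}

Suppose, for a contradiction, that $L(E) = 0$. Let $K$ be given by Lemma~\ref{lem:poly}, let
$K_1 = 5/\theta$, and fix an integer $m > 2K + 2K_1 + 3$. Constants may now depend on $m$.
All statements below are for sufficiently large $N$. Set
\[
    \Lambda = \lceil (\log N)^3 \rceil, \qquad
    D = \Lambda^{m+3}, \qquad
    \ell = \lceil (\log N)^{1/2} \rceil .
\]
Note that $\ell = o(D)$, while $e^{-c\ell}$ is smaller than every negative power of $D$.

We describe the construction in the \emph{block} $[-N,N]$. Its \emph{core} is $[1,\Lambda]$,
and a \emph{filling} is a choice of amplitudes in the core from the support of $\nu$.
The moments of a filling are
\[
    M_q = \sum_{j=1}^\Lambda j^q \omega_j , \qquad 0 \leq q \leq m .
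\]
Let $Z_0, \ldots, Z_m$ be uniform on $[0, N^{-m-1}]$, independent of each other and of the
amplitudes. Put $X_q = M_q + Z_q$ and $Y = (X_0, \ldots, X_{m-1})$.
Given $Y$, we consider only fillings with $0 \leq X_q - M_q \leq N^{-m-1}$ for all $q < m$.
These carry the conditional law of the core.

\begin{lemma}
    \label{lem:field}
    Let $\omega, \omega'$ be two such fillings, and let
    $w(k) = \sum_{j=1}^\Lambda (\omega'_j - \omega_j) u(k-j)$.
    \begin{enumerate}[label=(\alph*)]
        \item For $|k| \geq N$ we have $|w(k)| \leq C \Lambda^{m+1} N^{-m} |k|^{-s}$.
        \item For $D/2 \leq |k| \leq N$ we have $|w(k)| \leq |k|^{-m}$.
        \item If $M'_m - M_m \geq 1/8$, then $|w(k)| \geq c |k|^{-s-m}$ for $D/2 \leq |k| \leq N$.
            On each of the intervals $[-N,-D/2]$ and $[D/2,N]$, the sign of $w$ is then constant
            and does not depend on the fillings.
    \end{enumerate}
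\end{lemma}

\begin{proof}
    For $|k| \geq D/2$, Taylor's formula and~\eqref{eq:tail} give
    \[
        w(k) = \frac{(-1)^m}{m!} u^{(m)}(k) (M'_m - M_m)
        + O \bigl( N^{-m-1} |k|^{-s} + \Lambda^{m+2} |k|^{-s-m-1} \bigr) .
    \]
    Here $|M'_m - M_m| \leq C \Lambda^{m+1}$. For $D/2 \leq |k| \leq N$ the error term is
    $O(\Lambda^{-1} |k|^{-s-m})$. All three claims follow from~\eqref{eq:tail} with $q = m$.
\end{proof}

Next we show that $Y$ does not determine $M_m$. Let
$\varrho(Y) = \sup_{x \in \R} \PP( |M_m - x| \leq 1/8 \mid Y)$.

\begin{lemma}
    \label{lem:entropy}
    $\E \varrho(Y) \leq C / \log N$.
\end{lemma}

\begin{proof}
    Let $\mu$ be the law of $X = (X_0, \ldots, X_m)$, and let $\mu_j^a$ be its law when $\omega_j$
    is replaced by the number $a$. Write $\mathbf{I}$ for mutual information, $\mathbf{h}$ for
    differential entropy and $\|\cdot\|$ for total variation. The $\omega_j$ are independent and
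    $|X| \leq C \Lambda^{m+1}$, so
    \[
        \sum_{j=1}^\Lambda \mathbf{I}(\omega_j ; X)
        \leq \mathbf{I}(\omega_1, \ldots, \omega_\Lambda ; X)
        = \mathbf{h}(X) - \mathbf{h}(Z_0, \ldots, Z_m) \leq C \log N .
    \]
    Hence there are consecutive sites $j = j_0, \ldots, j_0 + m$ with
    $\mathbf{I}(\omega_j ; X) \leq C (\log N)^{-2}$. For these $j$, Pinsker's inequality gives
    $\int \|\mu_j^a - \mu\| \, d\nu(a) \leq C / \log N$.
    We can thus choose $a \leq 1/4$ and $b \geq 3/4$ such that
    $\|\mu_j^a - \mu\| + \|\mu_j^b - \mu\| \leq C/\log N$ for all these $j$ at once.

    The measure $\mu_j^b$ is the translate of $\mu_j^a$ by $(b-a) v_j$, where
    $v_j = (1, j, \ldots, j^m)$. So translation by $\pm (b-a) v_j$ moves $\mu$ by at most
    $C / \log N$ in total variation. Since
    \[
        \sum_{i=0}^m (-1)^{m-i} \binom{m}{i} v_{j_0 + i} = (0, \ldots, 0, m!),
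    \]
    the same holds for translation by $(0, \ldots, 0, t)$, with $t = (b-a) m! \geq 1/2$.
    This translation preserves $Y$. Consequently, on average over $Y$, the conditional law of $X_m$
    is within $C/\log N$ of its translate by $t$.
    For a law on $\R$, the mass of any interval $(x-t,x]$ is at most the distance to this
    translate, as one sees by evaluating both on $(-\infty,x]$.
    Since $|X_m - M_m| \leq N^{-m-1}$, the lemma follows.
\end{proof}

Now take $N$ adjacent translates of the block. Their union is an interval of length
$n = N(2N+1)$. Repeat the construction in each of them, with independent variables $Z_q$.
Let $\cG$ be generated by the $N$ vectors $Y$ and by all amplitudes outside the $N$ cores.
Given $\cG$, the fillings of the cores are independent. For $k$ in the $i$-th block define
\[
    \tV(k) = \E \bigl( V(k) \bigm| \cG, \text{ the filling of the $i$-th core} \bigr) .
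\]
Applying Lemma~\ref{lem:field}(a) to the other cores, we obtain
\begin{equation}
    \label{eq:approx}
    |V(k) - \tV(k)| \leq C \Lambda^{m+1} N^{-m} \sum_{j \geq 1} (jN)^{-s} \leq N^{-m} .
\end{equation}
We write $\tH_J$ and $\tA_J$ for the operators and the transfer matrices at energy $E$ built
from $\tV$. Let $B_i$ be the transfer matrix of $\tV$ across the $i$-th block.
Then $B_1, \ldots, B_N$ are independent given $\cG$. Let $\beta_i$ be as in
Lemma~\ref{lem:escape}, computed conditionally on $\cG$.

\begin{prop}
    \label{prop:beta}
    $\PP \bigl( \sum_{i \leq N} \beta_i \geq \sqrt N \bigr) \to 1$ as $N \to \infty$.
\end{prop}

\subsection{Barriers and the proof of Proposition~\ref{prop:beta}}

We work in one block, translated back to $[-N,N]$. Given $\cG$, the potential $\tV$ on the block
is a function of the filling. For two fillings, the difference $\tV' - \tV$ is exactly the
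function $w$ of Lemma~\ref{lem:field}.

Let $I = [-D,D]$. The \emph{barriers} are the intervals $[-D,-D+4\ell]$ and $[D-4\ell,D]$.
Let $d = \dist(E, \sigma(H^*)) > 0$. Call the block \emph{active} if
$|\omega_j - \omega^*_j| \leq d/(4\|u\|_1)$ for all $j$ in the barriers. This event belongs to
$\cG$, is independent of $Y$, and has probability $\pi_N \geq e^{-C\ell}$.

Let $D_0 = D$ and $D_{p+1} = \min(D_p^2, N)$. The nonempty intervals
$J_p^\pm = \pm (D_p, D_{p+1}]$ partition $[-N,N] \setminus I$, and there are at most
$C \log\log N$ of them. Call a filling \emph{regular} if
\begin{align}
    \label{eq:R1}
    \dist(E, \sigma(\tH_J)) & \geq \tfrac12 D^{-K_1}
    && \text{for all intervals } J \subset I, \\
    \label{eq:R2}
    \dist(E, \sigma(\tH_{J})) & \geq \tfrac12 D_{p+1}^{-K_1}
    && \text{for } J = J_p^\pm \text{ and all } p .
\end{align}
The event that the block is active depends only on the amplitudes in $I$.
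So by~\eqref{eq:W1}, \eqref{eq:approx} and the choice of $K_1$,
\begin{equation}
    \label{eq:regular}
    \PP( \text{the filling is not regular} \mid \text{the block is active} ) \leq C/D .
\end{equation}

In the next three lemmas we condition on $\cG$, the block is active, and all fillings are regular.
Put $G = (\tH_I - E)^{-1}$, $g_\pm = G(\pm D, \pm D)$ and $g_0 = G(-D,D)$.
Primes refer to a second filling.

\begin{lemma}
    \label{lem:barrier}
    There is a constant $c_1 > 0$ such that, with $\tau = e^{-c_1 \ell}$:
    \begin{enumerate}[label=(\alph*)]
        \item $0 < |g_0| \leq \tau$.
        \item Suppose that $|M'_m - M_m| \geq 1/8$. If $w > 0$ on $[-N,-D/2]$, then
            $g_- - g'_- > 8\tau$. If $w > 0$ on $[D/2,N]$, then $g_+ - g'_+ > 8\tau$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By symmetry it suffices to consider the left barrier. Let $\psi = G \delta_{-D}$.
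    Then $c \leq \|\psi\| \leq 2 D^{K_1}$, by the boundedness of $\tH_I$ and~\eqref{eq:R1}.
    On $F = [-D+\ell, -D+3\ell]$ we have
    \[
        |\tV - V^*| \leq d/4 + C \sum_{|k| > \ell} |u(k)| + N^{-m} \leq d/2 .
    \]
    Let $\widehat H$ be the operator on $\ell^2(\Z)$ with potential $\tV$ on $F$ and $V^*$
    elsewhere. Then $\dist(E, \sigma(\widehat H)) \geq d/2$, and the Combes--Thomas estimate gives
    $|(\widehat H - E)^{-1}(x,y)| \leq C e^{-c|x-y|}$.
    The vector $(\widehat H - E)(\one_F \psi)$ is supported within distance one of the ends of $F$.
    So at the midpoint $x_0 = -D + 2\ell$ we have $|\psi(x_0)| \leq C D^{K_1} e^{-c\ell}$.
    On $J = (x_0, D]$ we have $(\tH_J - E) \psi|_J = -\psi(x_0) \delta_{x_0+1}$.
    By~\eqref{eq:R1},
    \[
        \|\one_J \psi\| \leq C D^{2K_1} e^{-c\ell} \leq \tau
    \]
    for a suitable $c_1$. This proves~(a), as $g_0 = \psi(D)$ is nonzero by~\eqref{eq:cramer}.

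    For~(b), let $Q = \sum_{k=-D}^{x_0} w(k) \psi(k)^2$. By Lemma~\ref{lem:field},
    \[
        Q \geq c D^{-s-m}
        \qquad \text{and} \qquad
        \|w \psi\|^2 \leq (D/2)^{-m} Q + C\tau^2 .
    \]
    The resolvent identity $G - G' = G w G - G w G' w G$ now yields
    \[
        g_- - g'_- = \langle \psi, w\psi \rangle - \langle w\psi, G' w\psi \rangle
        \geq \bigl( 1 - 2 D^{K_1} (D/2)^{-m} \bigr) Q - C D^{K_1} \tau^2 > 8 \tau .
        \qedhere
    \]
\end{proof}

For a nonzero real solution $\psi$ of the eigenvalue equation with potential $\tV$ on the block, set
\[
    x_- = \frac{\psi(-D)}{\psi(-D-1)}, \qquad x_+ = \frac{\psi(D)}{\psi(D+1)} .
\]
We view $x_-$ as a coordinate on the projective line of initial data $(\psi(-N), \psi(-N-1))$,
and $x_+$ as a coordinate on the projective line of final data $(\psi(N+1), \psi(N))$.
The two lines are the same for all fillings, but the coordinates depend on the filling.
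Define the closed arcs
\[
    U_\pm = \{ |x_\pm + g_\pm| \leq 4\tau \}
\]
in these lines. Let $B = \tA_{[-N,N]}$.

\begin{lemma}
    \label{lem:pingpong}
    If $U_- \cap U'_- = \emptyset$ and $U_+ \cap U'_+ = \emptyset$, then $|\tr B^{-1} B'| \geq 3$.
\end{lemma}

\begin{proof}
    Formula~\eqref{eq:poisson} on $I$, at the sites $\pm D$, shows that
    $(x_- + g_-)(x_+ + g_+) = g_0^2$. By Lemma~\ref{lem:barrier}(a), $B'$ maps the complement of
    $U'_-$ into $U'_+$, and $B^{-1}$ maps the complement of $U_+$ into
    $\{|x_- + g_-| \leq \tau/4\}$. So, in the coordinate $(x_- + g_-)/(4\tau)$, the real M\"obius
    map $B^{-1} B'$ sends $[-1,1]$ into $[-1/16, 1/16]$. It then sends the unit disc into the disc
    of radius $1/16$, and by Cauchy's estimate it has a fixed point with derivative at most $1/15$
    in modulus. Thus $B^{-1} B'$ has a real eigenvalue of modulus at least $\sqrt{15}$.
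\end{proof}

The transfer matrices outside $I$ may be much larger than $1/\tau$, so we have no bound on the
lengths of the arcs. We bound instead the number of arcs through a given point.

\begin{lemma}
    \label{lem:count}
    Consider $r$ fillings whose moments $M_m$ differ pairwise by at least $1/8$.
    If their arcs $U_-$ have a common point, then $r \leq C \log\log N$.
    The same holds for $U_+$.
\end{lemma}

\begin{proof}
    The two cases are symmetric. By Lemma~\ref{lem:field}(c) we can number the fillings so that
    $\tV^1 < \cdots < \tV^r$ on $[-N,-D/2]$. Let $\psi^i$ be the solution for the $i$-th filling
    with initial data given by the common point, and let $x^i$ be its coordinate $x_-$.
    Since $|x^i + g_-^i| \leq 4\tau$, Lemma~\ref{lem:barrier}(b) shows that $x^1 < \cdots < x^r$.

    If $\psi^i(-N) \neq 0$, let $J = [-N,-D-1]$ and $y = \psi^i(-N-1)/\psi^i(-N)$.
    Otherwise let $J = [-N+1,-D-1]$ and $y = 0$. Neither $J$ nor $y$ depends on $i$.
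    The restriction of $\psi^i$ to $J$ is an eigenvector, with eigenvalue $E$, of
    \[
        \widehat H^i = \tH^i_J + y \one_{\{-N\}} + x^i \one_{\{-D-1\}} .
    \]
    Let $n_i$ be the number of eigenvalues of $\widehat H^i$ in $(-\infty,E]$.
    Each difference $\widehat H^{i+1} - \widehat H^i$ is positive definite, and $E$ is an eigenvalue
    of $\widehat H^i$. Hence $n_{i+1} \leq n_i - 1$, and $n_1 - n_r \geq r - 1$.

    By interlacing, $n_i$ differs by at most $C \log\log N$ from the number of eigenvalues of
    $\bigoplus_p \tH^i_{J_p^-}$ in $(-\infty,E]$. This last number does not depend on $i$.
    Indeed, by Lemma~\ref{lem:field}(b) the potentials on $J_p^-$ differ by at most
    $D_p^{-m} < \frac12 D_{p+1}^{-K_1}$, so by~\eqref{eq:R2} no eigenvalue crosses $E$.
    Thus $n_1 - n_r \leq C \log\log N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
    Condition on $\cG$ and let the $i$-th block be active. Fix a point of the projective line, and
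    consider the regular fillings whose arc $U_-$ contains it. By Lemma~\ref{lem:count}, their
    moments $M_m$ are covered by $C \log\log N$ intervals of length $1/4$. So these fillings have
    conditional probability at most $C \varrho(Y) \log\log N$. The same is true for $U_+$.

    If two closed arcs meet, then one of them contains an endpoint of the other. Applying this to
    two independent fillings and using Lemma~\ref{lem:pingpong}, we get
    \[
        1 - \beta_i \leq 2 \PP(\text{the filling is not regular} \mid \cG)
        + C \varrho(Y) \log\log N .
    \]
    Let $\xi_i$ be the indicator that the $i$-th block is active. By~\eqref{eq:regular} and
    Lemma~\ref{lem:entropy}, $\E \sum_i \xi_i (1 - \beta_i) = o(N \pi_N)$.
    The $\xi_i$ are independent with mean $\pi_N$, and $N \pi_N = N^{1-o(1)}$. Hence, with
    probability tending to one,
    \[
        \sum_i \beta_i \geq \sum_i \xi_i - \sum_i \xi_i (1-\beta_i) \geq N \pi_N / 2 \geq \sqrt N .
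        \qedhere
    \]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pos}}
\label{sec:proofpos}

By Lemma~\ref{lem:poly}, with probability at least $1/2$ we have $\|A_J(E)\| \leq n^K$ for all
intervals $J$ in the union of the blocks. On this event, writing $\tA_J - A_J(E)$ as a telescoping
sum and using~\eqref{eq:approx},
\[
    \max_J \|\tA_J\| \leq n^K + n^{K+1} N^{-m} \max_J \|\tA_J\| .
\]
Since $n \leq 3N^2$ and $m > 2K+3$, this gives $\max_J \|\tA_J\| \leq 2n^K$. In particular,
\[
    \PP \Bigl( \max_{i \leq N} \|B_i \cdots B_1\| \leq 2n^K \Bigr) \geq 1/2 .
\]
But by Proposition~\ref{prop:beta} and Lemma~\ref{lem:escape}, applied conditionally on $\cG$,
the same probability is at most $o(1) + 4 n^K \exp( - c \sqrt N / (\log N)^2 )$, which tends to
zero. This contradiction shows that $L(E) > 0$.
\qed

\subsection{Proof of Proposition~\ref{prop:gap}}

\subsubsection{Opening a gap}

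If $|E| > 2$, take $\omega^* = 0$. Let then $E = 2\cos\kappa \in (-2,2) \setminus \cR$.
Choose a real basis in which the one-step transfer matrix $T$ of the zero potential is the rotation
by $\kappa$. Let $A^u_J$ be the transfer matrices of~\eqref{eq:single}. Since $u$ is summable,
the limit $S = \lim_{q \to \infty} T^{-q} A^u_{(-q,q]} T^{-q}$ exists.
If $S$ were a rotation, it would preserve the complex eigendirections of $T$, and $E$ would be
reflectionless. So its Hilbert--Schmidt norm satisfies $\|S\|_{HS}^2 > 2$.

Let $M \in SL_2(\R)$. Because $e^{2i\kappa} \neq 1$, the Ces\`aro means over $q \geq 0$ of
$\|S T^q M\|_{HS}^2$ and of $(\tr T^q M)^2$ converge to
\[
    \tfrac12 \|S\|_{HS}^2 \|M\|_{HS}^2
    \qquad \text{and} \qquad
    \tfrac12 \|M\|_{HS}^2 + 1
\]
respectively. Using the first limit repeatedly and then the second, we find
$q_1, \ldots, q_r \geq 0$ such that $|\tr (T^{q_r} S \cdots T^{q_1} S)| > 2$.

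Let $\omega^*$ be the periodic sequence in which successive ones are at distances
$q_1 + 2q, \ldots, q_r + 2q$. Cutting off each copy of $u$ outside $(-q,q]$ changes $V^*$ by at most
$r \sum_{|k| \geq q} |u(k)|$ in $\ell^1$ over one period. The transfer matrices within a period are
bounded uniformly in $q$, since the $\ell^1$ norm of the potential is bounded and $T$ is a rotation.
Let $q \to \infty$ along a sequence with $T^q \to \mathrm{Id}$. Then the transfer matrix over
a period starting just before one of the truncated copies of $u$ converges to
$T^{q_r} S \cdots T^{q_1} S$, up to a cyclic permutation of the factors. For large $q$ its trace
exceeds $2$ in modulus, that is, $E \notin \sigma(H^*)$.

\subsubsection{Discreteness of \texorpdfstring{$\cR$}{R}}

Write $E = z + 1/z$, with $0 < |z| \leq 1$ and $z \neq \pm 1$. The Jost solution
of~\eqref{eq:single} at $+\infty$ is $f_+(k) = z^k \phi(k)$, where $\phi$ is the unique bounded
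solution of the Volterra equation
\begin{equation}
    \label{eq:volterra}
    \phi(k) = 1 - \frac{z}{1-z^2} \sum_{j \geq 1} (1 - z^{2j}) \, u(k+j) \phi(k+j) .
\end{equation}
Let $f_-(k) \sim z^{-k}$ be the Jost solution at $-\infty$. Letting $k \to -\infty$, we see that
the Wronskian of $f_-$ and $f_+$ equals $(z - 1/z) \, a(z)$, where
\[
    a(z) = 1 - \frac{z}{1-z^2} \sum_{j \in \Z} u(j) \phi(j) .
\]
For $z = e^{i\kappa}$ this is the coefficient $a$ in the definition of $\cR$.
The function $a$ is holomorphic in the unit disc, including at $0$, and continuous up to the circle
except at $\pm 1$. Iterating~\eqref{eq:volterra} gives
\begin{gather}
    \label{eq:agrowth}
    |a(z)| \leq \prod_j \Bigl( 1 + \frac{2|u(j)|}{|1-z^2|} \Bigr)
    \leq \exp \bigl( C |1-z^2|^{-1/s} \bigr), \\
    \label{eq:ataylor}
    a(z) = 1 - z \sum_j u(j) + z^2 \sum_{i < j} u(i) u(j) + O(z^3) .
\end{gather}

We claim that $a$ continues holomorphically across every point $z_0 \neq \pm 1$ of the circle.
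Let $\mathcal{B}$ be the Banach space of bounded holomorphic functions on $\{\re \zeta > k_1\}$.
For $F \in \mathcal{B}$, $|\xi| < 1$ and $\xi \notin [0,1)$, the residue theorem gives
Lindel\"of's formula
\[
    \sum_{j \geq 1} \xi^j F(\zeta + j)
    = \frac{i}{2} \int_{1/2 - i\infty}^{1/2 + i\infty}
    \frac{(-\xi)^y F(\zeta + y)}{\sin \pi y} \, dy .
\]
The right side defines a bounded operator on $\mathcal{B}$, holomorphic in
$\xi \notin [0,\infty)$, in particular near $z_0^2$. For $\phi \in \mathcal{B}$ and $F = u_+ \phi$
we have $\|F\| \leq C k_1^{-s} \|\phi\|$ and
$\sum_{j \geq 1} |F(\zeta+j)| \leq C k_1^{1-s} \|\phi\|$.
Thus, for large $k_1$, the linear operator in~\eqref{eq:volterra} extends to a family of operators
on $\mathcal{B}$ of norm at most $1/2$, holomorphic in $z$ near $z_0$. The Neumann series continues
$f_+(k)$ for $k > k_1$, and~\eqref{eq:single} does so for all other $k$. The same argument applies
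to $f_-$, and the claim follows.

So $|a(e^{i\kappa})|^2$ is real analytic in $\kappa \in (0,\pi)$. Suppose that $\cR$ accumulates in
$(-2,2)$. Then $|a| = 1$ on the open upper half-circle and, by conjugation, on the lower one.
Since $1/s < 1$ in~\eqref{eq:agrowth}, the Phragm\'en--Lindel\"of principle gives $|a| \leq 1$ in
the disc. As $a(0) = 1$, it follows that $a \equiv 1$. By~\eqref{eq:ataylor},
\[
    \sum_j u(j)^2 = \Bigl( \sum_j u(j) \Bigr)^2 - 2 \sum_{i<j} u(i) u(j) = 0,
\]
which is impossible. This proves Proposition~\ref{prop:gap}, and with it
Theorem~\ref{thm:main}(a).
\qed

\section{Localization}
\label{sec:loc}

Fix a compact interval $\Sigma$ which contains the spectrum of $H$ for all values of the amplitudes,
and let $K_2 = 9/\theta$. Call an interval $J \subset [-n,n]$ \emph{$(E,n)$-resonant} if
$\dist(E, \sigma(H_J)) < n^{-K_2}$.

\subsection{Determinants at all energies}

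\begin{lemma}
    \label{lem:uniform}
    Almost surely the following hold as $n \to \infty$, uniformly in $E \in \Sigma$ and in
    intervals $J \subset [-n,n]$.
    \begin{enumerate}[label=(\alph*)]
        \item $\log |P_J(E)| \leq |J| L(E) + o(n)$.
        \item If $J$ is not $(E,n)$-resonant, then $\log |P_J(E)| \geq |J| L(E) - o(n)$.
        \item For large $n$, no two disjoint intervals are both $(E,n)$-resonant.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By~\eqref{eq:W2}, the probability that~(c) fails at $n$ for some $E$ is at most
    $C n^4 \cdot n^2 \cdot n^{-9}$, which is summable.

    Let $\eta = n^{-1/4}$ and $f(z) = \log |P_J(z)|$, where $z = E + i\eta$ or $z = E + 2i\eta$.
    The derivative of $f$ with respect to $V(k)$ is $\re G_J(k,k)$. So changing $\omega_j$ changes
    $f$ by at most $C \eta^{-1} \sum_{k \in J} |u(k-j)|$. The squares of these bounds sum to at most
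    $C \eta^{-2} n = C n^{3/2}$. By the bounded differences inequality,
    \[
        \PP \bigl( |f(z) - \E f(z)| > n^{7/8} \bigr) \leq 2 \exp(-c n^{1/4}) .
    \]
    Both $f$ and $\E f$ are $C n/\eta$-Lipschitz in $E$. We take a union bound over $J$ and over an
    $n^{-1}$-net of $\Sigma$, and apply the Borel--Cantelli lemma and~\eqref{eq:mean}.
    Almost surely, for all large $n$ and all $J$ and $E$,
    \begin{equation}
        \label{eq:conc}
        \bigl| f(z) - |J| L(E) \bigr| \leq C n^{1-c} .
    \end{equation}
    This gives~(a), because $|P_J(E)| \leq |P_J(z)|$.

    For~(b), let $t = \eta^2 / (\lambda - E)^2$, where $\lambda$ is an eigenvalue of $H_J$.
    Then $t \leq n^{2K_2}$. Considering $t \leq 1$ and $t > 1$ separately, we see that
    \[
        \log(1+t) \leq C (\log n) \bigl( \log(1+4t) - \log(1+t) \bigr) .
    \]
    Summing over the eigenvalues and using~\eqref{eq:conc},
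    \[
        f(E+i\eta) - \log |P_J(E)| \leq C (\log n) \bigl( f(E+2i\eta) - f(E+i\eta) \bigr) = o(n) .
        \qedhere
    \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

By part~(a), the set $\{E \in \R : L(E) = 0\}$ is countable. Since $\cN$ is continuous,
almost surely the spectral measures of $H$ give it no mass. Fix amplitudes for which this and
Lemma~\ref{lem:uniform} hold. By Schnol's theorem, for spectrally almost every $E$ the equation
$H\psi = E\psi$ has a nonzero polynomially bounded solution. It therefore suffices to prove the
stated decay for every such solution with $E \in \Sigma$ and $L(E) > 0$.

Let $J = [a,b] \subset [-2n,2n]$ be an interval which is not $(E,2n)$-resonant.
By~\eqref{eq:cramer}, \eqref{eq:poisson} and Lemma~\ref{lem:uniform}(a),(b),
\begin{equation}
    \label{eq:decay}
    |\psi(x)| \leq \exp \bigl( - L(E) \min(x-a, b-x) + o(n) \bigr), \qquad x \in J .
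\end{equation}
Fix $\delta \in (0,1)$. The interval $[-\delta n, \delta n]$ is $(E,2n)$-resonant for all large
$n$, since otherwise~\eqref{eq:decay} would give $\psi(0) = \psi(1) = 0$.
By Lemma~\ref{lem:uniform}(c), the intervals $\pm(\delta n, 2n]$ are then not $(E,2n)$-resonant.
Applying~\eqref{eq:decay} to them,
\[
    |\psi(\pm n)| \leq \exp \bigl( -(1-\delta) L(E) n + o(n) \bigr) .
\]
As $\delta$ is arbitrary, this is the required upper bound. For the lower bound,
Lemma~\ref{lem:uniform}(a) shows that the transfer matrices between $0$ and $\pm n$, and hence their
inverses, have norm at most $\exp(L(E) n + o(n))$.
\qed

\end{document}
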